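\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tH}{\widetilde H}

\title{Tight Bounds for Conflict-Free Chromatic Guarding of\\ Orthogonal Art Galleries under Line Visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of colored point guards in a polygon is conflict-free if every point of the polygon sees some color exactly once. We ask how many colors a simple orthogonal polygon with $n$ vertices can require under ordinary line visibility. The best published bounds are $\Omega(\log\log n/\log\log\log n)$, due to Hoffmann, Kriegel and Willert, and $O(\log n)$, due to B\"artschi and Suri.

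We show that the answer is $\Theta(\log n/\log\log n)$. The upper bound, which is the main part of the paper, holds for every simple orthogonal polygon and needs no general position assumption.
\end{abstract}

\section{Introduction}

Every simple polygon with $n$ vertices can be watched by $\lfloor n/3\rfloor$ guards \cite{Ch}, and by $\lfloor n/4\rfloor$ guards if it is orthogonal \cite{KKK}. In the chromatic versions of this Art Gallery Problem guards are free and one pays for colors. The strong version \cite{EL} asks that all guards visible from a point have different colors. The conflict-free version \cite{BS} only asks that one of them has a color shared by none of the others. This is a conflict-free hypergraph coloring problem \cite{Smo} in which we may also choose the vertices.

Let $\chi^l_{cf}(n)$ be the least number of colors that suffices for a conflict-free guarding, under line visibility, of every simple orthogonal polygon with at most $n$ vertices.

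B\"artschi and Suri \cite{BS} proved $\chi^l_{cf}(n)\in O(\log n)$, and B\"artschi et al.\ \cite{BGMTW} extended this bound to all simple polygons. Hoffmann, Kriegel and Willert \cite{HKW} gave the first unbounded lower bound, $\Omega(\log\log n/\log\log\log n)$. They also studied r-visibility, where two points see each other if the axis-parallel rectangle they span lies in the polygon. For that model the tight bound $\Theta(\log\log n)$ was obtained together with Suri and Verbeek \cite{HKSVW}, who left the exponential gap for line visibility open. Vertex guards are treated in \cite{CGHR}.

We close the gap with the following two results.
\begin{enumerate}
\item Every simple orthogonal polygon with $n$ vertices has a conflict-free guarding with $O(\log n/\log\log n)$ colors (Theorem~\ref{thm:upper}).
\item Some orthogonal histograms with $n$ vertices need $\Omega(\log n/\log\log n)$ colors (Theorem~\ref{thm:lower}).
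\end{enumerate}

The factor $\log\log n$ is easiest to understand in a single histogram. If we split it with $k$ guards of different colors and recurse in the unseen parts, then each later guard has to avoid only two of the $k$ colors. This gives $O(k+\log_k n)$ colors. An orthogonal polygon is a tree of histograms, and under r-visibility distant histograms are independent \cite{HKW}. A diagonal line of sight, however, can pass through arbitrarily many of them. We control such lines in two ways. Parts of comparable size are guarded from horizontal ceilings, and after redundant guards are discarded only a few of them look through any given window. Parts of very different size are separated by guards on convex hulls of the floor.

Section~2 contains definitions and basic facts. The upper bound is proved in Section~3 and the lower bound in Section~4.

\section{Preliminaries}

\subsection{Conflict-free guarding}

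Polygons are closed sets. Two points of a polygon $P$ \emph{see} each other if their segment lies in $P$. The segment may touch the boundary.

\begin{definition}
A chromatic guard set is a finite set of distinct points of $P$, each with one color. A guard \emph{serves} a point $p$ if it sees $p$ and no other guard of its color does. The set is \emph{conflict-free} if every point of $P$ is served.
\end{definition}

Guard sets with disjoint palettes do not disturb each other. Within a palette we mostly color as follows.

\begin{lemma}\label{lem:reserve}
Suppose each node of a rooted tree of depth $D$ has at most $m$ guards, and each non-root node \emph{reserves} at most $c$ guards of its parent. With $m+cD$ colors we can give different colors to the guards of each node so that no color reserved by a node occurs in its subtree.
\end{lemma}
\begin{proof}
Color from the root downwards. At most $cD$ colors are forbidden at any node.
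\end{proof}

\subsection{Terrains and cells}

A \emph{terrain} $T$ is the region between a non-vertical segment, its \emph{base}, and an $x$-monotone chain below it, its \emph{floor}. The floor may have vertical edges. Vertical lines, including those through all floor vertices, divide $T$ into convex \emph{columns}. The highest floor point on the line between two adjacent columns is a \emph{top}. Two points of $T$ see each other exactly if their segment never passes below the floor.

A \emph{cell} is a connected set $\{(x,y)\in T : x\in J,\ y<\rho(x)\}$ that projects onto an interval $J$, where $\rho$ is concave, piecewise linear and nowhere above the base. The graph of $\rho$ is the \emph{roof}. All our cells lie in the closure of their interior, and the \emph{columns of} a cell are those met by its interior. If two points of a cell see each other, their segment lies in the cell.

Each component of the set not seen by a point $g$ is cut off from above by a line through $g$. Hence, deleting from a cell all points seen by $g$ leaves cells whose roofs have at most one more piece.

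A \emph{roof guard} of a cell is a point of the roof whose abscissa is interior both to $J$ and to a column. It sees that whole column. The first two facts below are close relatives of the order claim for terrains \cite{BKM}.

\begin{lemma}
The following hold in every terrain $T$.
\begin{enumerate}
\item[(T1)] If $p$ sees $q$, then $p$ sees all points of $T$ vertically above $q$.
\item[(T2)] Let $p$ see $q$, and let $g$ not lie vertically below the segment $pq$. If $g$ sees a point of $pq$, then it sees $p$ or $q$.
\item[(T3)] If two points in the closure of a cell see each other, then both see every roof guard of the cell whose abscissa lies between theirs.
\item[(T4)] If a roof guard of a cell $Z$ sees a point $p$ of a cell $Z'$, then there are points of $Z'$ vertically above $p$ and arbitrarily close to it that are seen from points of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(T1) is clear, and (T3) follows from it because the roof is concave.

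For (T2) let $g$ see $y\in pq$. By (T1) we may assume that $pq$ is not vertical. If $g$ is on or above the line $pq$, take the endpoint beyond $y$ as seen from $g$, say $p$. Then $gp$ runs on or above the path $g,y,p$. Otherwise $g$ is to the left or right of the whole segment. The nearer endpoint then lies above a point of $gy$, and (T1) applies.

For (T4) raise $p$ a little. The segment now passes strictly above all tops between its ends, so its other end can be lowered a little into $Z$.
\end{proof}

\section{Upper Bound}

Let $P$ be a simple orthogonal polygon with $n$ vertices. Throughout this section we put
\[
k=\big\lceil\sqrt{\log_2 n}\,\big\rceil\qquad\text{and}\qquad K=k^k .
\]

\subsection{Partition into independent weak visibility polygons}

We use Suri's window partition \cite{Su} in the same way as \cite{BS,BGMTW}. Let $e$ be a highest edge of $P$. The first \emph{pocket} is $P\setminus e$, with \emph{window} $e$. For a pocket $U$ with window $w$, let $V(U)$ be the set of points in the closure of $U$ that see a point of $w$. The components of $U\setminus V(U)$ are pockets of the next generation. Each is cut off by a single segment, its window, which lies on a line of sight from $w$. It is a \emph{left} or a \emph{right} pocket according to its side of that line.

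The sets $V(U)\cap U$ partition $P\setminus e$. Since pockets are cut off by straight segments, shortest paths between points of $V(U)$ stay in $V(U)$. The next lemma is essentially from \cite{BS}. We prove it because our guards may leave $V(U)$.

\begin{lemma}\label{lem:pockets}
Suppose that each set $V(U)\cap U$ can be served with $t$ colors by guards in $U$ or in the relative interior of its window, and that all these guards are distinct. Then $6t+1$ colors suffice for $P$.
\end{lemma}
\begin{proof}
One guard with a color of its own serves $e$. Delete the guards of $U$ that see no point of $V(U)\cap U$. Choose one of six palettes for $U$ according to its side and its generation modulo~$3$. No point of a pocket sees the window of the parent pocket. Hence the generations of two points seen by one guard differ by at most two.

It remains to show that a guard of a left pocket $U$ sees no point $p'$ of another left pocket $U'$ of the same generation. Suppose it does. Then $U$ and $U'$ have the same parent, with window $w$ say, since otherwise $p'$ would see the window of its own parent. As $p'$ does not see $w$, the sight line is not collinear with the window of $U$ or of $U'$. So it contains, or can be extended to, a point $p\in U$. Let $pp'$ cross the two windows in $y$ and $y'$, and let $\beta,\beta'\in w$ be the origins of the corresponding lines of sight.

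Both pockets are left pockets, so $\beta$ and $\beta'$ lie on opposite sides of the line $pp'$. Thus $w$ meets this line in a point $\beta''$. The closed curve $\beta,y,y',\beta'$ lies in $P$ and encloses the part of the line between $\beta''$ and the segment $yy'$. Therefore $p$ sees $\beta''$, a contradiction. Right pockets are symmetric.
\end{proof}

\subsection{Guarding a terrain}

\begin{lemma}\label{lem:columns}
Let $M\ge 2$, and let $Z$ be a cell with at most $M$ marked columns and at most $M$ roof pieces. With $O(k+\log_k M)$ colors, roof guards of cells contained in $Z$ can serve all of $Z$ except for a union of cells $X$ with the following properties.
\begin{enumerate}
\item[(a)] No marked column is a column of $X$.
\item[(b)] Assume that the floor, read from left to right, has no upward vertical edge. Let $q$ see $p\in X$, and let some marked column lie to the right of $q$ and to the left of $p$. Then $q$ sees a top $u$ to the right of $p$ with no marked column between $p$ and $u$.
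\end{enumerate}
\end{lemma}
\begin{proof}
First mark also the columns that contain a vertex of the roof. We build a tree of cells with root $Z$.

Suppose a node $Y$ has $\mu\ge1$ marked columns. Choose at most $k$ of them so that every run of unchosen columns contains fewer than $\mu/k$ marked ones. Also choose the first and the last column of $Y$. Put a roof guard of $Y$ into each chosen column. The children of $Y$ are the components of the part of $Y$ that these guards do not see. Each child lies between two consecutive guards and reserves them. By (T3), a point of $Y$ that sees any guard of $Y$ sees one of the two guards next to it, so a child gains at most two roof pieces. The depth of the tree is $D=O(1+\log_k M)$.

A node without marked columns is called final, and its roof has at most $2D+1$ pieces. On each piece put one roof guard into its first column and one into its last column. Let $X$ consist of the points of final nodes that see no guard of their node. Then (a) holds. Color all guards by Lemma~\ref{lem:reserve}.

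Let $p\in Z\setminus X$, and let $Y$ be the last node containing $p$. Then $p$ sees no guard of a proper ancestor of $Y$, and it sees a guard $g$ of $Y$ next to it. Different children of a node do not see each other, by (T3) and (T2). So by (T4) no guard outside the subtree of $Y$ sees $p$. If a guard in the subtree of a child $Y'$ of $Y$ sees $p$, then (T4) and (T3) show that $p$ lies between the two guards reserved by $Y'$. One of these is $g$. Hence $g$ serves $p$.

For (b), note that $p$ lies between two guards $g$ (left) and $g'$ (right) on one roof piece of its final node. It is strictly below $gg'$ and sees neither guard. The point $q$ is to the left of $g$, so by (T1) the segment $qp$ passes above $g$. Its extension beyond $p$ therefore runs below $pg'$. Some top between $p$ and $g'$ lies above $pg'$, and hence above this extension. Among the tops between $p$ and $g'$, the one with the largest slope from $q$ is seen by $q$.
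\end{proof}

Marking all columns gives the following.

\begin{corollary}\label{cor:terrain}
A terrain with $O(n)$ vertices, without its base, can be served with $O(k+\log_k n)$ colors.
\end{corollary}

\subsection{Staircase regions}

Fix a pocket $U$ with window $w$ and put $V=V(U)$. A \emph{beam} of a point $p\in V$ is a segment in $V$ from $p$ to $w$. After a rotation by a multiple of $90^\circ$, the window is not vertical and $U$ lies below it.

The points with a vertical beam form a terrain $T_0$ with base $w$, together with finitely many vertical segments hanging below its floor. Points on different hanging segments do not see each other, because otherwise the trapezoid above their connecting segment would belong to $T_0$. So Corollary~\ref{cor:terrain} and one more color take care of all points with a vertical beam. Horizontal beams are handled in the same way.

The components of $U\setminus T_0$ are cut off by vertical windows. From each of these windows we grow a terrain horizontally, and we continue with alternating directions. This yields the usual tree of \emph{histograms} with root $T_0$, as in \cite{HKW}. The base of a histogram belongs to its parent. Each histogram other than $T_0$ has a \emph{type}, north, east, south or west, which is the side on which its base lies. A segment cannot run in two opposite directions, so we have:
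\begin{itemize}
\item[(O)] If two histograms have the same type and neither is an ancestor of the other, then no point of one, or of the relative interior of its base, sees a point of the other.
\end{itemize}
In particular, two palettes from Corollary~\ref{cor:terrain} serve all histograms of depth one.

Let $C_0$ be a histogram of depth one or two, with base $b$, and choose one of the two types perpendicular to its own. After a symmetry of the axes, $C_0$ is an east histogram and the chosen type is north. The \emph{staircase region} $Q$ is the closed union of $C_0$, its north children, their east children, and so on. We treat all other windows as walls, which does not change visibility within $Q$. The \emph{targets} of $Q$ are the points of $V$ that lie in its north histograms and strictly to the left of $b$. Their beams rise strictly to the right and meet $b$.

Every point of $V\cap U$ not yet dealt with is a target of some staircase region. Indeed, it has a beam that is not axis-parallel, and this beam crosses the base of each ancestor other than $T_0$ in the direction of its type. So these types alternate between two values, and we take $C_0$ at odd distance from the histogram of the point. The two types divide the staircase regions into eight classes. Within a class, guards to the left of $b$ see no targets of other regions, for the same reason as in (O). It remains to prove the following.

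\begin{proposition}\label{prop:stair}
The targets of a staircase region $Q$ can be served with $O(\log n/\log\log n)$ colors by guards in $Q$ to the left of $b$.
\end{proposition}

\paragraph{Corridors.}
Draw vertical lines through all vertices of the overlay of $V$ and the histograms. They cut $Q$ into $n^{O(1)}$ \emph{rectangles} of maximal height, and they cut the north histograms into columns. A rectangle consists of a part of an east histogram and possibly a column of a north child below it. Each rectangle that does not end at $b$ has exactly one right neighbor, whose upper side is at least as high as its own.

The rectangles from a point $q$ to $b$ form the \emph{corridor} of $q$. This is an $x$-monotone polygon whose upper boundary, the \emph{ceiling}, never descends. A segment in $Q$ stays in the corridor of its left end.

\paragraph{Trimming.}
For a north histogram $H$ let $\tH$ be the set of points of $H$ on or vertically above a target in $H$. If it is not empty, it is a terrain without its base, because shortest paths between targets stay in $V$. Its floor lies in $V$ and has no upward vertical edge, since beams rise to the right. In $\tH$ we let each column contain its left side but not its right side.

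Similarly, the \emph{floor} of the corridor of $q\in\tH$ is the lower boundary of $V$ in that corridor. We say that $q$ \emph{overlooks} a point $p$ of its corridor if $qp$ never passes below this floor. This is visibility in the terrain obtained by lifting the ceiling, so (T1)--(T4) apply to it. It is related to seeing in two ways.
\begin{itemize}
\item If two points in closures of trimmed histograms see each other, then the left one overlooks the right one. Indeed, the shortest path between points of $V$ below them stays in $V$ and does not rise above their segment.
\item If a target overlooks a floor point of its corridor, then it sees that point. Indeed, the segment lies between the floor and a beam of the target.
\end{itemize}

\paragraph{Weights.}
A point is \emph{behind} a column if it is cut off by a window on the left side of that column. The \emph{weight} of a column is $1$ plus the weights of the east children attached to its left side. The weight of a north histogram or of a cell is the total weight of its columns. The weight of an east histogram is the total weight of its north children, and its \emph{rank} is the least $r\ge0$ for which this weight is less than $K^r$. Let $R$ be the rank of $C_0$. Then
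\[
R=O\Big(1+\frac{\log n}{k\log k}\Big).
\]

\subsection{Guards on the ceiling}

Let $C$ be an east histogram of rank $r$. A child $H$ of $C$ is \emph{heavy} if its weight is at least $K^{r-1}$. There are fewer than $K$ heavy children. In each of them we \emph{flag}
\begin{itemize}
\item the first column;
\item further columns, chosen greedily, so that every run of unflagged columns has weight less than $K^{r-1}$;
\item every \emph{junction}, that is, every non-first column at which the corridor of the first column of another heavy child of $C$ merges with the corridor of the first column of $H$.
\end{itemize}
This flags $O(K^2)$ columns below $C$. At a junction the corridor coming from $H$ is the lower one, so its ceiling steps up there.

For a flagged column $\kappa$ let $o_\kappa$ be its upper left corner. Let $g_\kappa$ be the point on the upper side of its rectangle at distance $\varepsilon$ from the left side. We choose $\varepsilon>0$ so small that a sight line from $g_\kappa$ that passes a step of the ceiling at the left side of $\kappa$ is too steep to cross the preceding rectangle. Since ceilings never descend, we have:
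\begin{itemize}
\item[(C)] If a point to the left of $p$ and at least as high as $p$ sees $p$, then so does every ceiling point of its corridor between the two.
\end{itemize}

A point $p\in\tH$ is \emph{exposed} if it sees $o_\kappa$, where $\kappa$ is the last flagged column of $H$ at or before the column of $p$. We \emph{assign} an exposed target $p$ to the leftmost flagged column $\kappa$ at or before its column such that $o_\kappa$ sees $p$ and no junction follows $\kappa$ up to and including the column of $p$. Then $g_\kappa$ sees $p$, by (C) or because the two share a rectangle.

We scan the points $g_\kappa$ from right to left. We keep $g_\kappa$ as a \emph{ceiling guard} if some target assigned to $\kappa$, its \emph{witness}, is seen by no guard already kept on the corridor of $g_\kappa$. The guards kept on the ceiling of $C$ form the \emph{cluster} of $C$.

\begin{lemma}\label{lem:few}
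Let $c$ be a vertical segment in $Q$. At most $R+4$ ceiling guards to the right of $c$ see a point of $c$, and at most four of them belong to any one cluster.
\end{lemma}
\begin{proof}
Consider either all these guards or those of one cluster. They lie on the corridor of $c$. Let $g'$ be the rightmost one and let $\sigma$ be a sight line from $c$ to $g'$. It does not descend. Set aside $g'$ and the guards in the first two rectangles of the corridor. Let $g_\kappa$ be any other guard under consideration, with $\kappa$ in the histogram $H$, and let $z$ be its witness.

The point $z$ does not see $g'$, so by (C) it is to the left of $g'$. If $z$ were on or below $\sigma$, then $zg'$ would run between $\sigma$ and a beam of $z$, and $z$ would see $g'$. So $z$ is above $\sigma$, and $\sigma$ meets the left side of $\kappa$ below the base of $H$.

Since $g_\kappa$ sees $c$, the choice of $\varepsilon$ shows that the ceiling of the corridor has no step at the left side of $\kappa$. Hence $\sigma$ does not arrive there through a window, and $\kappa$ is not a junction. Let $\kappa'$ be the preceding flagged column of $H$. If $\sigma$ met the left side of $\kappa'$, then $o_{\kappa'}z$ would run above $\sigma$, and $z$ would have been assigned to $\kappa'$ or to an earlier column. So $\kappa$ is the first flagged column of $H$ whose left side is met by $\sigma$.

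Thus $H$ contributes at most one guard, and $\sigma$ either starts in $H$ or enters it through a window on an unflagged column. In the second case the east child from which $\sigma$ comes has smaller rank than the parent of $H$. This happens at most $R$ times along a corridor, which gives the bound $R+4$. Finally, $\sigma$ does not descend, so it visits at most one north child of any east histogram. This gives the bound four.
\end{proof}

\begin{lemma}\label{lem:ceiling}
The ceiling guards can be colored with $O(\log K+R)$ colors so that they serve all exposed targets.
\end{lemma}
\begin{proof}
Within a cluster, let the parent $\pi(g)$ of a guard $g$ be the next guard of the cluster on its corridor. Let $B(g)$ consist of $g$ and those guards of the cluster to its right that see a point of the vertical chord below $g$. By Lemma~\ref{lem:few} we have $|B(g)|\le5$, and clearly $B(g)\subseteq\{g\}\cup B(\pi(g))$.

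Call $\{g\}\cup B(\pi(g))$ the bag of $g$, or just $\{g\}$ if $g$ has no parent. Let $\Gamma$ be the graph in which each bag is a clique. The bags form a tree decomposition of $\Gamma$ of bounded width. Give new colors to a balanced separator of size at most six, and recurse on the components with a common palette, as in \cite{BGHK}. This uses $O(\log K)$ colors, and every connected set of $\Gamma$ contains some color exactly once.

We pick these colors cluster by cluster, starting at $C_0$. Let $C'$ and $C''$ be the two nearest east ancestors of $C$. The cluster of $C$ avoids all colors of the clusters of $C'$ and $C''$. It also avoids the colors of all guards that see the base of $C$, $C'$ or $C''$ from the right. By Lemma~\ref{lem:few} a palette of size $O(\log K+R)$ suffices.

Let $p$ be an exposed target in a child $H$ of $C$. It sees a ceiling guard on the corridor of its assigned column. A visible guard that is not to the left of $p$ belongs to $C$ or to an ancestor of $C$. From a visible guard to the left of $p$, the sight line does not rise. It can therefore leave a north histogram only along its base, and only once. So that guard belongs to $C$ or to a cluster at most two steps below $C$.

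Let $C^*$ be the highest cluster that $p$ sees, and let $A$ be the set of its guards that see $p$. All other clusters seen by $p$ avoid the colors of $A$. It remains to show that $A$ is connected in $\Gamma$.

Let $g_1$ be the first guard of $C^*$ on the corridor of $p$ that is not to the left of $p$, if there is one. The guards of $A$ that are not to the left of $p$ lie in the clique $B(g_1)$. Starting from any other guard of $A$, follow parents as long as they are to the left of $p$. By (C) we stay in $A$, and we stop at a child of $g_1$ or at a guard without a parent. So $A$ is connected if it meets $B(g_1)$.

Otherwise $C^*=C$, and $A$ contains a guard above $H$, to the left of $p$, at or after the assigned column of $p$. No junction lies between this guard and $p$. Hence all the parent chains stop at the same guard, and again $A$ is connected.
\end{proof}

\subsection{Splitting a cell}

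We maintain a set of \emph{live} points. Initially these are the points of all sets $\tH$ that are not exposed. The components of the live set in each $\tH$ are cells, and we call them the \emph{live cells}. By the choice of the flags,
\begin{equation}\label{eq:rank}
\text{a live cell in a child of an east histogram of rank $r$ has weight less than $K^{r-1}$.}
\end{equation}

An \emph{inner top} of a cell $Z$ is a top between two of its columns. It belongs to $Z$, because $Z$ is connected. Let $q$ lie in $Z$ or behind a column of $Z$. The tops \emph{ahead} of $q$ are the top on the right side of the column in or behind which $q$ lies, and all later tops. The tops of a run of columns are those on the sides of its columns. The tree in the next proof is a shortest path tree, a tool also used in \cite{BGMTW}.

\begin{lemma}\label{lem:hull}
Let $Z$ be a live cell of weight $\omega$. There are $O(k)$ \emph{cut columns}, including the first and the last column, and a set $S$ of $O(k)$ inner tops, each between two cut columns, with the following properties. Call a maximal run of uncut columns a \emph{strip}.
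\begin{enumerate}
\item[(a)] Every strip has weight at most $\omega/k$.
\item[(b)] Every strip $a$ has a set $S(a)\subseteq S$ of at most two tops to its right, and at most one \emph{partner} strip, such that the following holds. If a point $q$ in or behind $a$ overlooks a top of $a$ ahead of it but no point of $S(a)$, then $q$ overlooks no point of $S$ ahead of it and no top of a later strip other than the partner.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Z$ has only one column, cut it. Otherwise let $u_1,\dots,u_m$ be the inner tops from left to right. For $i<m$ let the parent of $u_i$ be the later inner top with the largest slope from $u_i$, the nearest one in case of a tie. The tops between $u_i$ and its parent lie strictly below this edge, and the later ones lie on or below its line. So the edges do not cross, and every subtree is an interval of tops that ends at its root.

Suppose $q$ overlooks two inner tops $u_i$ and $u_j$ ahead of it, with $i<j$. Then $u_j$ is on or above the line $qu_i$, and hence so is the parent of $u_i$. Thus $q$ overlooks that parent. Repeating this argument, we find that $q$ overlooks the whole tree path between $u_i$ and $u_j$.

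Choose at most $k$ columns whose removal leaves runs of weight at most $\omega/k$. Take $u_1$, $u_m$ and one inner top next to each chosen column, and let $S$ be the closure of this set under lowest common ancestors. Then $|S|\le2k+4$. For each $u\in S$ cut the two columns next to $u$ and the column just before the subtree of $u$. This gives (a).

All tops of a strip $a$ have the same nearest ancestor $u^+$ in $S$. If the subtree of some node of $S$ begins at the first top after $a$, let $u^-$ be the highest such node. Let the partner of $a$ be the strip, if any, that contains the top following $u^-$. Let $S(a)$ consist of $u^+$ and, if it exists, $u^-$.

Let $q$ be as in (b). Let it overlook a top $v$ of $a$ and an inner top $v'$ after $a$. The path from $v$ to $v'$ avoids $S(a)$, so its highest node $z$ is a proper descendant of $u^+$. The cut column after $a$ lies within the interval of the subtree of $z$. Hence this subtree contains a node of $S$ whose own subtree includes the first top after $a$.

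As $S$ is closed under lowest common ancestors, one node of $S$ in the subtree of $z$ is an ancestor of all the others. It is not an ancestor of $v$, so its subtree begins just after $a$, and it equals $u^-$. Since the path avoids $u^-$, the top $v'$ comes after $u^-$. Within the subtree of $z$ there is no node of $S$ after $u^-$, and no cut after the one next to $u^-$. So $v'\notin S$, and the only strip that can contain $v'$ is the partner.
\end{proof}

To \emph{split} $Z$, we put a roof guard of $Z$, called a \emph{cut guard}, into each cut column, and we put a \emph{hull guard} on each point of $S$. Then we remove from the live set
\begin{enumerate}
\item the points of $Z$ in cut columns;
\item in each strip, the points of $Z$ that see the cut guard immediately to the left of the strip;
\item for each strip $a$, the points in or behind $a$ that overlook a point of $S(a)$.
\end{enumerate}
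The last rule also affects descendant histograms. The components of the live set are again cells, and their roofs have gained at most three pieces. The cells that remain of $Z$ are its \emph{children}.

Splitting keeps different cells out of each other's sight. To state this, let $p\in\tH$, and let $q$ lie in $\tH$ or in a trimmed descendant of $H$. If $q\in\tH$, we say that $q$ \emph{reaches} $p$ if it sees $p$, and we call $y=q$ the \emph{entry point}. Otherwise $q$ is behind a column of $H$, and the entry point $y$ is the point of $qp$ on the line through the left side of that column. In this case $q$ \emph{reaches} $p$ if it overlooks $p$ and $y$ is strictly lower than the bottom of the preceding column of $H$, if there is one.

A window lies strictly lower than the bottom of the preceding column, so seeing implies reaching. The strict inequality also survives the small vertical moves in (T4).

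\begin{lemma}\label{lem:iso}
Initially and after every split, if a live point $q$ reaches a live point $p\in\tH$ with entry point $y$, then the whole segment $yp$ is live.
\end{lemma}
\begin{proof}
Consider a split that both $q$ and $p$ survive, and suppose that $yp$ was live before it. If both points lie in $\tH$, let $q$ be the left one.

If the split takes place in a proper ancestor of $H$, then $q$ and $p$ are behind the same column of that ancestor. Neither of them overlooks a hull guard used for this column in rule~3, so by (T2) no point of $yp$ does.

The only other split that matters is that of the cell containing $yp$. If $yp$ met a cut column, it would cross the cut column immediately to the left of the strip of $p$, and $p$ would be removed by (T3). So $yp$ lies in one strip $a$, and $q$ is in or behind $a$. The point $y$ does not see the cut guard to the left of $a$, either because $y=q$ survives or because $y$ is lower than the preceding column. By (T2), no point of $yp$ sees this guard or overlooks a point of $S(a)$.

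For the initial state, note that $yp$ lies in $\tH$ because $q$ and $p$ are below the base of $H$. Now argue as in the last paragraph, in the terrain $H$, with the flagged columns and the points $o_\kappa$ in place of the cut columns and cut guards.
\end{proof}

In particular, a column meets at most one live cell, and a live point that reaches a live cell lies in it or behind one of its columns.

\subsection{Guarding the remaining cells}

We proceed in \emph{stages} $j=R-1,\dots,1$, each with its own palette. At the start of stage $j$ all live cells have weight less than $K^j$. For the first stage this is \eqref{eq:rank}. During the stage we split cells of weight at least $K^{j-1}$ until none is left. After stage~$1$ no live point remains.

\begin{lemma}\label{lem:stage}
The targets removed in one stage can be served with $O(k)$ colors.
\end{lemma}
\begin{proof}
Call a live cell \emph{large} if it has weight at least $K^{j-1}$ at the start of stage $j$. Its \emph{domain} is the set of points, live at that time, in or behind its columns.

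\emph{Large cells are independent.} An east histogram behind a column of a live cell has rank at most $j$. By \eqref{eq:rank}, no large cell lies behind such a column. Hence the domains are disjoint.

Now let a point of a large cell $Z_0$, or a roof guard of a cell contained in $Z_0$, see a live point $p$. By (O), the histograms of $Z_0$ and $p$ coincide or one is an ancestor of the other. By (T4) and Lemma~\ref{lem:iso}, either $p$ is in the domain of $Z_0$, or $Z_0$ is behind a column of the cell of $p$. We have just excluded the latter. So all large cells can use the same colors, and we fix one of them, $Z_0$.

\emph{Three palettes.} The cells split inside $Z_0$ form a tree of depth less than $k$ with fewer than $K$ nodes on each level. Together they have $O(k^2K)$ cut columns. The roof of $Z_0$ has $O(kR)=O(k^3)$ pieces, since at most $k$ splits per stage have shaped it. Apply Lemma~\ref{lem:columns} to $Z_0$ with all these cut columns marked. This takes $O(k)$ colors and leaves a set $X$.

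The cut guards get a second palette and the hull guards a third, both colored by Lemma~\ref{lem:reserve}. A child lying in strip $a$ reserves the hull guards $S(a)$, and it reserves the cut guards on both sides of $a$ and of its partner. Each palette has $O(k)$ colors.

We shall use the following observation twice. Let $p$ be live and in or behind a column of a node $Z$ when $Z$ is split. Then every cut guard or hull guard that sees $p$ belongs to $Z$, to an ancestor of $Z$ or to a descendant of $Z$. For any other node, apply (T4) and Lemma~\ref{lem:iso} just after the split of the lowest common ancestor.

Let $p$ be a target removed from the domain of $Z_0$. If $p\in Z_0\setminus X$, it is served by the first palette. This covers all points removed by rule~1. Two cases remain.

\emph{Case 1: $p\in X$, and $p$ sees a cut guard of a node containing it.} Let $Z$ be the first such node and let $a$ be the strip of $p$ in $Z$. By (T3), $p$ sees a cut guard $g$ next to $a$. We show that $g$ serves $p$. It suffices to consider a cut guard that sees $p$ and belongs to a proper descendant of $Z$, lying in a strip $a'$ say.

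By (T4), some point $q$ of that descendant sees a point of $X\cap Z$ just above $p$. The point $q$ survives the split of $Z$. So $a'$ is not to the right of $a$, since otherwise $q$ would see the cut guard to its left. If $a'$ is to the left of $a$, then $q$ sees a top of $a$ by Lemma~\ref{lem:columns}(b). It also sees the top on the right side of its own column. By Lemma~\ref{lem:hull}(b), $a$ is the partner of $a'$. So $a$ is $a'$ or its partner, and in both cases the color of $g$ is reserved.

\emph{Case 2: $p$ is behind a column of $Z_0$, or $p\in X$ sees no cut guard of a node containing it.} Then $p$ is removed by rule~3, at some node $Z$ and strip $a$. It overlooks a hull guard $h\in S(a)$, and being a target it sees $h$. We show that $h$ serves $p$. Let $h'$ be a hull guard of a node $Z'\ne Z$ that sees $p$.

Suppose $Z'$ is a descendant of $Z$. Then $h'$ survives the split of $Z$. By Lemma~\ref{lem:iso}, the segment from the entry point of $p$ to $h'$ lies in $Z$. If $h'$ were in a later strip, it would see the cut guard to its left and be removed. If it were in an earlier strip, then $p$ would lie in $Z$ and see a cut guard of $Z$. So $h'$ lies in $a$, and the color of $h$ is reserved.

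Suppose $Z'$ is an ancestor of $Z$, and let $a'$ be the strip of $Z'$ that contains $Z$. The point $p$ survives the split of $Z'$ and overlooks the top $h$ of $a'$. By Lemma~\ref{lem:hull}(b), $h'$ is not ahead of $p$. Hence $p$ lies in $Z'$ and a cut column of $Z'$ separates it from $h'$. By (T3), $p$ sees a cut guard of $Z'$, which is excluded in this case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stair}]
Every target is exposed or is removed in some stage. By Lemmata~\ref{lem:ceiling} and~\ref{lem:stage}, the number of colors is
\[
O(\log K+R+kR)=O\Big(k\log k+\frac{\log n}{\log k}\Big)=O\Big(\frac{\log n}{\log\log n}\Big).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
Every simple orthogonal polygon with $n$ vertices has a conflict-free guarding with $O(\log n/\log\log n)$ colors.
\end{theorem}
\begin{proof}
Each pocket uses a constant number of palettes from Corollary~\ref{cor:terrain} and Proposition~\ref{prop:stair}. By Lemma~\ref{lem:pockets} it only remains to make all guards distinct.

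A hull guard is a target, and no point is a target of two staircase regions. Within a region a top is used at most once, because both columns next to it are then removed. Every other guard is chosen from a continuum of positions. We choose it to avoid all earlier guards and the finitely many tops of all staircase regions.
\end{proof}

\section{Lower Bound}

\subsection{Comb polygons}

Like the spike polygons of \cite{HKW}, our polygons are histograms built on a complete tree. The layers of the stretched spike polygons grow with their depth, whereas ours shrink. A guard's view then widens by a large factor from each layer to the one above.

Fix $t\ge1$ and put
\[
\theta=\frac1{4(t+1)},\qquad \Lambda=13t^2,\qquad \lambda=4\Lambda,\qquad M=\frac{24\Lambda\lambda}{\theta}.
\]
Let $\ell_j=M^{-j}$, $\delta_j=\lambda^{-j}$ and $d_j=\sum_{i<j}\delta_i$. We measure depth downwards. Start with the rectangle of abscissas $[0,1]$ and depths $[0,d_{t+1}]$. For $0\le j\le t$, \emph{layer} $j$ consists of the depths from $d_j$ to $d_{j+1}$.

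At each multiple of $\ell_t$ in $(0,1)$, center a wall of thickness $\theta\ell_t$. It rises from the bottom to depth $d_j$, where $j$ is the least index for which its center is a multiple of $\ell_j$. The result is the \emph{comb polygon} $B_t$. It is an orthogonal terrain with $4M^t=t^{O(t)}$ vertices, and layer $j$ consists of $M^j$ rooms of width at most $\ell_j$.

Call $x\in[0,1]$ \emph{good} if, for every $j\le t$, its distance from the multiples of $\ell_j$ exceeds $\theta\ell_j$. The good points have measure at least $1-2\theta(t+1)=1/2$. For good $x$, no wall in layer $j$ comes within horizontal distance $\theta\ell_j/2$ of $x$. Let $p_j(x)$ be the point with abscissa $x$ and depth $d_j+\delta_j/2$.

\subsection{Expanding views}

\begin{lemma}\label{lem:expand}
Let $g\in B_t$ and $0\le i<t$. There are intervals $J\subseteq I\subseteq[-1,2]$ with $|I|=\Lambda|J|$ such that, for every good $x$,
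\begin{enumerate}
\item[(a)] if $g$ sees $p_{i+1}(x)$, then $x\in J$;
\item[(b)] if $x\in I$, then $g$ sees $p_i(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_g$ be the abscissa of $g$. In both cases below $J$ contains $x_g$, and $I$ is $J$ dilated about $x_g$ by the factor $\Lambda$.

\emph{Case 1: $g$ is deeper than $d_{i+1}$.} Let $J$ be the interval of abscissas that $g$ sees at depth $d_{i+1}$. It lies in the opening of one room, so $|J|\le\ell_{i+1}$, and (a) follows from (T1). The point $g$ is at most $2\delta_{i+1}$ below this opening, and $p_i(x)$ is $\delta_i/2=2\Lambda\delta_{i+1}$ above it. So for $x\in I$ the segment from $g$ to $p_i(x)$ passes through $J$. In layer $i$ it stays within horizontal distance $\Lambda\ell_{i+1}\le\theta\ell_i/2$ of $x$. This proves (b).

\emph{Case 2: $g$ has depth at most $d_{i+1}$.} Let $D\le2$ be the vertical distance from $g$ to the points $p_{i+1}(x)$. Put $\rho=2D\ell_{i+1}/\delta_{i+1}$ and $J=[x_g-\rho,x_g+\rho]$. Then $\Lambda\rho\le4\Lambda\lambda/M\le1$. A sight line to $p_{i+1}(x)$ descends by $\delta_{i+1}/2$ inside one room, which gives (a).

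Let $x\in I$ be good. If $g$ lies in layer $i$, then $D\le2\delta_i$. So $|x-x_g|\le4\Lambda\lambda\ell_{i+1}\le\theta\ell_i/2$, and $g$ sees $p_i(x)$. Otherwise the vertical distance from $g$ to $p_i(x)$ is at least $D/3$. The segment between them then moves horizontally by at most $6\Lambda\ell_{i+1}/\delta_{i+1}$ per unit of depth. In a layer $j\le i$ it is at most $2\delta_j$ above $p_i(x)$, so its horizontal distance from $x$ is at most
\[
12\Lambda\delta_j\,\frac{\ell_{i+1}}{\delta_{i+1}}\le12\Lambda\delta_j\,\frac{\ell_{j+1}}{\delta_{j+1}}=\frac{12\Lambda\lambda}{M}\,\ell_j=\frac{\theta\ell_j}2 .
\]
Thus it meets no wall.
\end{proof}

\begin{theorem}\label{thm:lower}
The polygon $B_t$ has no conflict-free guarding with $t$ colors. Consequently $\chi^l_{cf}(n)\in\Omega(\log n/\log\log n)$.
\end{theorem}
\begin{proof}
Suppose there is such a guarding. For a guard $g$ and $0\le i<t$, let $E_i(g)$ be the set of good $x$ such that $g$ serves $p_i(x)$ and sees $p_{i+1}(x)$.

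These sets cover all good points. Indeed, two of the $t+1$ points $p_0(x),\dots,p_t(x)$ are served by the same color, say $p_i(x)$ and $p_j(x)$ with $i<j$. By (T1), the guard of this color that serves $p_j(x)$ also sees $p_{i+1}(x)$ and $p_i(x)$. So it is the guard of this color that serves $p_i(x)$.

Fix $i$ and a color, and consider the guards $g$ of this color with $E_i(g)\neq\emptyset$. Let $J(g)\subseteq I(g)$ be their intervals from Lemma~\ref{lem:expand}. By (a) we have $E_i(g)\subseteq J(g)$. By (b), $E_i(g)$ misses $I(g')$ for every other such guard $g'$. So none of the intervals $I(g)$ is covered by the others, and therefore no point lies in three of them. Their total length is at most $6$, and the sets $E_i(g)$ have total measure at most $6/\Lambda$.

Summing over all $i$ and all colors, the good points have measure at most $6t^2/\Lambda<1/2$, a contradiction. The second statement follows because $B_t$ has $t^{O(t)}$ vertices.
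\end{proof}

\section{Conclusions}

Theorems~\ref{thm:upper} and~\ref{thm:lower} give $\chi^l_{cf}(n)\in\Theta(\log n/\log\log n)$ for simple orthogonal polygons. Up to a constant factor, these polygons are no harder than a single histogram. Together with \cite{HKSVW}, the order of growth is now known in both visibility models, and line visibility needs exponentially more colors than r-visibility.

The upper bound relies on orthogonality, since a guard on a horizontal ceiling cannot see along the beams that rise past it. It would be interesting to know whether the bound extends to polygons with a fixed number of edge directions, and how it changes when holes are allowed.

\end{document}
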